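\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Des}{\mathrm{Des}}
\DeclareMathOperator{\codim}{codim}

\title{Relative Coloring Complexes of Hypertrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hypertree, coloring complex, chromatic symmetric function, fundamental quasisymmetric function, partitionable complex}
\subjclass[2020]{05E05, 05C65, 05C15, 05E45}

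\begin{document}

\begin{abstract}
Taylor conjectured in 2015 that the chromatic symmetric function of every hypertree is a non-negative combination of fundamental quasisymmetric functions, and he proved this when all edges have prime cardinality. We prove the conjecture in full. More precisely, we show that the complement of the coloring complex of a hypertree in the Coxeter complex is partitionable, and we obtain a descent statistic on permutations that counts the coefficients. Moreover, we treat a class of hypergraphs that contains all graphs and all hypertrees. For a member of this class, positivity holds for every subhypergraph if and only if no cycle contains two edges of odd cardinality. In addition, we show that among $3$-uniform hypergraphs, positivity for every subhypergraph characterizes hyperforests.
\end{abstract}

\maketitle

\section{Introduction}

The chromatic symmetric function was introduced by Stanley, first for graphs \cite{Stanley95} and then for hypergraphs \cite{Stanley98}. For a hypergraph $H$ on vertex set $\{1,\ldots,n\}$ it is the series
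\[
X_H=\sum_x z_{x_1}z_{x_2}\cdots z_{x_n},
\]
where $x$ ranges over the colorings of the vertices by positive integers in which no edge is monochromatic. If $H$ is a graph, then $X_H$ is \emph{$F$-positive}, i.e., its coefficients in the basis of fundamental quasisymmetric functions are non-negative \cite{Stanley95}. The proof sorts the proper colorings according to the acyclic orientations they induce. For hypergraphs the statement is false, already for two triples with two common vertices.

Taylor \cite[Section 5]{Taylor} conjectured that $X_H$ is $F$-positive for every hypertree $H$. He proved this for hypertrees whose edges have prime cardinality, using the cyclic standardization of words due to Gessel and Reutenauer \cite{GR}. He also showed that the conjecture would follow if, for every $n\geq 2$, the Coxeter complex of the symmetric group $\Sn$ were partitionable after the removal of its empty face. A computer search gave such a partition for $n=4$, so that edges of cardinality $4$ are covered as well. Pawlowski \cite{Pawlowski} settled a second conjecture from the same paper by showing that $X_H$ is Schur positive, and hence $F$-positive, for hyperforests in which each vertex lies in at most two edges. For general hypertrees Schur positivity fails, as the claw shows. To our knowledge, these are the strongest earlier results on the $F$-positivity conjecture.

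In this paper we prove Taylor's conjecture. Our framework is the hypergraph coloring complex $\Delta_H$. It generalizes Steingr\'imsson's coloring complex of a graph \cite{Steingrimsson} and was introduced by Long and Rundell \cite{LongRundell}. We rely on the idea of Breuer, Dall and Kubitzke \cite{BDK} to realize $\Delta_H$ as a subspace arrangement triangulated by the braid arrangement, so that the proper colorings are the lattice points outside of it. They found that $\Delta_H$ itself is in general neither Cohen-Macaulay nor partitionable. We show that the \emph{complement} of $\Delta_H$ is partitionable whenever $H$ is a hypertree. This gives a formula
\[
X_H=\sum_{\pi\in\Sn}F_{\Des_H(\pi)}
\]
with explicit sets $\Des_H(\pi)$. The new step is to rotate, with a change of sign, the \emph{differences} of consecutive colors along an edge, where Taylor rotates the colors themselves. Primality then plays no role. For an edge with two vertices the rule reduces to Stanley's argument, and it can therefore be applied to many hypergraphs with cycles.

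Section~\ref{sec:prelim} collects the notions we need. In Section~\ref{sec:relative} we define the relative coloring complex and relate it to $X_H$. Section~\ref{sec:trees} contains the proof of the conjecture (Theorem~\ref{thm:tree}), the partition of the Coxeter complex that Taylor asked for (Corollary~\ref{cor:coxeter}), and a version for arbitrary simplicial hyperplane arrangements (Theorem~\ref{thm:arrangement}).

In Section~\ref{sec:cycles} we allow cycles. We introduce thin hypergraphs, which include graphs and hypertrees, and determine exactly when all subhypergraphs of a thin hypergraph are $F$-positive (Theorem~\ref{thm:classification}). The paper ends with two converses to Taylor's conjecture (Corollary~\ref{cor:odd} and Proposition~\ref{prop:enlarge}).

\section{Basic definitions and preliminaries}\label{sec:prelim}

Throughout, $\NN$ is the set of positive integers and $[n]=\{1,\ldots,n\}$. A permutation $\pi\in\Sn$ is written as a word $\pi_1\cdots\pi_n$.

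\subsection{Simplicial complexes}

Let $\Sigma$ be a pure simplicial complex and let $\Delta$ be a subcomplex. The set of faces $\Sigma\setminus\Delta$ is called a \emph{relative complex}. It is \emph{partitionable} if it is a disjoint union of intervals $[R,C]=\{B~:~R\subseteq B\subseteq C\}$ in which every $C$ is a facet of $\Sigma$.

The faces of the \emph{Coxeter complex} $\Sigma_n$ are the ordered partitions $B_1|\cdots|B_r$ of $[n]$ into non-empty blocks. One passes to a smaller face by merging adjacent blocks. Thus the empty face is the partition with one block, and the facets are the permutations. For $\pi\in\Sn$ and $S\subseteq[n-1]$ let $\pi_S$ be the face obtained by cutting the word $\pi$ after each position in $S$.

Every point $x\in\RR^n$ determines a face $B(x)$ of $\Sigma_n$, whose blocks are the level sets of $x$ in increasing order of their values. The points with $B(x)\in[\pi_S,\pi]$ form the \emph{half-open chamber}
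\[
A(\pi,S)=\{x\in\RR^n~:~x_{\pi_1}\leq\cdots\leq x_{\pi_n},\text{ and }x_{\pi_i}<x_{\pi_{i+1}}\text{ for all }i\in S\}.
\]

\subsection{Hypergraphs}

A \emph{hypergraph} $H=([n],E)$ is given by a set $E$ of subsets of $[n]$, called \emph{edges}, each with at least two elements. Isolated vertices are allowed. An edge is \emph{odd} or \emph{even} according to its cardinality. We call $H$ \emph{$r$-uniform} if all edges have cardinality $r$, and \emph{linear} if any two edges share at most one vertex. A \emph{subhypergraph} consists of a non-empty subset of $E$ together with the vertices covered by it. A coloring $x\in\NN^n$ is \emph{proper} if it is constant on no edge, and $\chi_H(k)$ denotes the number of proper colorings in $[k]^n$.

A \emph{cycle} of length $m\geq 2$ consists of distinct vertices $v_1,\ldots,v_m$ and distinct edges $e_1,\ldots,e_m$ such that $v_i,v_{i+1}\in e_i$, with indices taken modulo $m$. The cycle is \emph{loose} if
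\[
e_i\cap\bigcup_{j\neq i}e_j=\{v_i,v_{i+1}\}\quad\text{for all }i.
\]
In this case no vertex lies in more than two of its edges. A hypergraph without cycles is a \emph{hyperforest}, and a connected hyperforest is a \emph{hypertree}.

Two distinct vertices of an edge $e$ form a \emph{linked pair} of $e$ if they lie in the same connected component of $([n],E\setminus\{e\})$. A shortest connection between them, together with $e$, is a cycle. Conversely, in any cycle $\{v_i,v_{i+1}\}$ is a linked pair of $e_i$. Hence $H$ is a hyperforest if and only if no edge has a linked pair.

\subsection{Quasisymmetric functions}

For $x\in\NN^n$ put $z^x=z_{x_1}\cdots z_{x_n}$. The \emph{fundamental quasisymmetric function} of degree $n$ indexed by $S\subseteq[n-1]$ is
\[
F_S=\sum_{x\in A(\pi,S)\cap\NN^n}z^x,
\]
which does not depend on $\pi$. These series are linearly independent, and their span contains all homogeneous symmetric functions of degree $n$. We say that $H$ is \emph{$F$-positive} if $X_H$ is.

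We write $p_\lambda$ and $s_\mu$ for the power sum and Schur functions, and $\chi^\mu$ for the irreducible characters of $\Sn$. We will use the classical expansions \cite[Sections 7.17--7.19]{EC2}
\begin{equation}\label{eq:classical}
p_\lambda=\sum_\mu\chi^\mu(\lambda)s_\mu
\qquad\text{and}\qquad
s_\mu=\sum_Y F_{\Des(Y)}.
\end{equation}
Here $Y$ runs over the standard Young tableaux of shape $\mu$, and $\Des(Y)$ is the set of those $i$ for which $i+1$ lies in a lower row than $i$.

\section{The relative coloring complex}\label{sec:relative}

In this section we recall the geometric description of the coloring complex from \cite{BDK}. We derive from it a sufficient condition for $F$-positivity and a formula for two of the coefficients of $X_H$.

\begin{definition}
Let $H=([n],E)$ be a hypergraph. The \emph{edge sphere} $Q_e$ of $e\in E$ consists of the faces of $\Sigma_n$ in which some block contains $e$. The \emph{coloring complex} of $H$ is $\Delta_H=\bigcup_{e\in E}Q_e$, and the \emph{relative coloring complex} of $H$ is $\Gamma_H=\Sigma_n\setminus\Delta_H$.
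\end{definition}

Let $U_e\subseteq\RR^n$ be the subspace of all points that are constant on $e$, and set
\[
M_H=\RR^n\setminus\bigcup_{e\in E}U_e.
\]
A point $x$ lies in $U_e$ exactly if $B(x)\in Q_e$. This is the correspondence between the combinatorial and the geometric models of $\Delta_H$ in \cite[Sections 3.1 and 4.1]{BDK}. It shows that $M_H=\{x~:~B(x)\in\Gamma_H\}$, and that the proper colorings are the points of $M_H\cap\NN^n$. The following consequence is standard; compare \cite{BreuerKlivans} and \cite[Section 5]{Taylor}.

\begin{proposition}\label{prop:dictionary}
The relative complex $\Gamma_H$ is partitionable if and only if $M_H$ is a disjoint union of half-open chambers. Such a decomposition contains exactly one half-open chamber $A(\pi,D(\pi))$ for each $\pi\in\Sn$, and
\[
X_H=\sum_{\pi\in\Sn}F_{D(\pi)},
\qquad
\sum_{k\geq 1}\chi_H(k)t^k=\frac{\sum_{\pi\in\Sn}t^{\#D(\pi)+1}}{(1-t)^{n+1}}.
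\]
\end{proposition}

\begin{proof}
The map $x\mapsto B(x)$ is surjective, and the preimages of $\Gamma_H$ and $[\pi_S,\pi]$ are $M_H$ and $A(\pi,S)$. This proves the equivalence. Every facet $\pi$ belongs to $\Gamma_H$, so it is the top element of exactly one interval. Summing $z^x$ over $M_H\cap\NN^n$ gives the first formula. The second follows because $A(\pi,S)$ contains $\binom{k+n-1-\#S}{n}$ points of $[k]^n$.
\end{proof}

To detect negative coefficients we apply inclusion-exclusion to the subspaces $U_e$, as is done for $f$-vectors in \cite[Section 4.4]{BDK}. For $T\subseteq E$ let $c(T)$ be the number of components of $([n],T)$, let $\iota(T)$ be its number of isolated vertices, and put
\[
\varphi(T)=(-1)^{\#T+n-c(T)}.
\]
For $n\geq 2$ we denote by $a(H)$ and $b(H)$ the coefficients of $F_{[n-1]}$ and $F_{[n-2]}$ in $X_H$.

\begin{lemma}\label{lem:coefficients}
For every hypergraph $H=([n],E)$ with $n\geq 2$,
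\[
a(H)=\sum_{T\subseteq E}\varphi(T)
\qquad\text{and}\qquad
b(H)=\sum_{T\subseteq E}\varphi(T)\bigl(\iota(T)-1\bigr).
\]
\end{lemma}

\begin{proof}
The subspace $\bigcap_{e\in T}U_e$ consists of the points that are constant on each component of $([n],T)$. Let $\lambda(T)$ be the partition formed by the sizes of these components. Inclusion-exclusion yields Stanley's expansion \cite{Stanley98}
\[
X_H=\sum_{T\subseteq E}(-1)^{\#T}p_{\lambda(T)}.
\]
There is exactly one standard Young tableau with $n$ cells and descent set $[k]$. It has $1,\ldots,k+1$ in its first column and the other entries in its first row. By \eqref{eq:classical}, the coefficients of $F_{[n-1]}$ and $F_{[n-2]}$ in $p_{\lambda(T)}$ are therefore the values of $\chi^{(1^n)}$ and $\chi^{(2,1^{n-2})}$ at $\lambda(T)$. The first is the sign character, with value $(-1)^{n-c(T)}$. The second is its product with the standard character, with value $(-1)^{n-c(T)}(\iota(T)-1)$.
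\end{proof}

\begin{example}\label{ex:triangle}
The hypergraph $H$ with edges $123$, $345$ and $156$ is used in \cite[Section 4.5]{BDK} to show that $\Delta_H$ need not be partitionable. For $\#T=0,1,2,3$ we have $\varphi(T)=1,1,1,-1$ and $\iota(T)=6,3,1,0$, respectively. Taking the factor $(-1)^{\#T}$ into account, the signs $(-1)^{n-c(T)}$ just listed become $1,-1,1,1$. Hence
\[
b(H)=5-3\cdot 2+3\cdot 0-1=-2.
\]
So $H$ is not $F$-positive, and $\Gamma_H$ is not partitionable either.
\end{example}

\section{Sign vectors, hypertrees and the proof of Taylor's conjecture}\label{sec:trees}

We first cut $M_H$ into half-open cones, for an arbitrary hypergraph $H$. We then show that, for a hyperforest, each of these cones is a disjoint union of half-open chambers.

\subsection{A partition of the non-zero sign vectors}

For $s\in\{-1,0,1\}^d$ and $\eta\in\{-1,1\}^d$ let $s\circ\eta$ be obtained from $s$ by replacing each zero entry with the corresponding entry of $\eta$. For $d\geq 1$ and $\eps\in\{-1,1\}^d$ define the \emph{twisted rotation}
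\begin{equation}\label{eq:twist}
\eps^*=\bigl(-\eps_2,-\eps_3,\ldots,-\eps_d,(-1)^d\eps_1\bigr).
\end{equation}
For $d=1$ this means $\eps^*=-\eps$.

\begin{lemma}\label{lem:signs}
Let $s\in\{-1,0,1\}^d$. The equation $s\circ\eps^*=\eps$ has exactly one solution $\eps\in\{-1,1\}^d$ if $s\neq 0$, and it has no solution if $s=0$.
\end{lemma}

\begin{proof}
Write $\eps^*_i=\theta_i\eps_{i+1}$, with indices modulo $d$. Then $\theta_1\cdots\theta_d=(-1)^{d-1}(-1)^d=-1$. The $i$-th coordinate of the equation reads
\[
\eps_i=s_i\quad\text{if }s_i\neq 0,
\qquad\qquad
\eps_i=\theta_i\eps_{i+1}\quad\text{if }s_i=0.
\]
Suppose that $s_j\neq 0$. Then the conditions with indices $j,j-1,\ldots,j-d+1$ determine the entries $\eps_j,\eps_{j-1},\ldots,\eps_{j-d+1}$ one after the other, and no condition is left over. If $s=0$, then the product of the $d$ conditions gives $1=\theta_1\cdots\theta_d$, which is false.
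\end{proof}

\begin{remark}
Lemma~\ref{lem:signs} partitions the non-empty proper faces of the $d$-dimensional cross-polytope into intervals. Dually, it orients the graph of the cube so that each proper face has a unique sink while the whole cube has none. Orientations of this kind were studied, for a different purpose, by Bosshard and G\"artner \cite{BG}, who also construct examples from cyclic permutations of the coordinates. Resolving a tie by looking at the cyclically next position is also the principle behind the standardization of \cite{GR} used in \cite{Taylor}.
\end{remark}

\subsection{Half-open cones}\label{subsec:cones}

Let $H=([n],E)$ be a hypergraph. List the vertices of each edge $e$ in some order $u_0,u_1,\ldots,u_d$, where $d=\#e-1$. Let $L_e$ be the directed path whose $i$-th arc goes from $u_{i-1}$ to $u_i$. We denote by $G_H$ the directed multigraph on $[n]$ whose arc set is the disjoint union of the arc sets of these paths. By a cycle of $G_H$ we mean a cycle of the underlying undirected multigraph, possibly of length two.

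\begin{lemma}\label{lem:switch}
Suppose that a cycle $Z$ of $G_H$ passes through a vertex $u$ using one arc in $L_e$ and one arc outside of $L_e$. Then $u$ belongs to a linked pair of $e$. In particular, if $H$ is a hyperforest, then $G_H$ is a forest.
\end{lemma}

\begin{proof}
Leave $u$ along the arc outside of $L_e$, and follow $Z$ until the next arc belongs to $L_e$. We stop at a vertex $u'\in e$ before all of $Z$ has been traversed, so $u'\neq u$. All arcs on the way come from edges other than $e$. Hence $\{u,u'\}$ is a linked pair of $e$. The last claim follows because no cycle is contained in a single path $L_e$.
\end{proof}

An \emph{orientation} of $G_H$ is a vector $\eps$ of signs $\pm1$ indexed by the arcs, where $-1$ means that the arc is reversed. A total order on $[n]$ \emph{induces} the orientation in which every arc points to its larger end. An orientation is induced by a total order if and only if it is \emph{acyclic}, i.e., it has no directed cycle. We write $\eps(\pi)$ for the orientation induced by the order in which the vertices appear in the word $\pi$. For any orientation $\eps$, we define $\eps^*$ by applying \eqref{eq:twist} on each path $L_e$ separately.

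For $x\in\RR^n$ let $s(x)$ be the vector whose entry at an arc from $u$ to $v$ is the sign of $x_v-x_u$. Given two orientations $\eps$ and $\eta$, set
\[
K(\eps,\eta)=\{x\in\RR^n~:~s(x)\circ\eta=\eps\}.
\]
Call an arc \emph{strict} if $\eps$ and $\eta$ differ on it, and \emph{weak} otherwise. Then $K(\eps,\eta)$ consists of the points that increase weakly along every arc, directed according to $\eps$, and that increase strictly along the strict arcs.

\begin{proposition}\label{prop:cones}
For every hypergraph $H$, the set $M_H$ is the disjoint union of the cones $K(\eps,\eps^*)$, where $\eps$ ranges over the orientations of $G_H$.
\end{proposition}

\begin{proof}
A point $x$ lies in $U_e$ if and only if $s(x)$ vanishes on all arcs of $L_e$. Apply Lemma~\ref{lem:signs} to each path. It shows that $s(x)\circ\eps^*=\eps$ has exactly one solution if $x\in M_H$, and none otherwise.
\end{proof}

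For a total order $\prec$ on $[n]$ put $\Des_\prec(\pi)=\{i\in[n-1]~:~\pi_{i+1}\prec\pi_i\}$. The next statement is a form of Stanley's fundamental lemma on $(P,\omega)$-partitions \cite[Section 7.19]{EC2}, which is also the gluing tool in \cite{Taylor}. We include the short proof.

\begin{lemma}\label{lem:sorting}
If $\eta$ is induced by the total order $\prec$, then $K(\eps,\eta)$ is the disjoint union of the half-open chambers $A(\pi,\Des_\prec(\pi))$ over all $\pi$ with $\eps(\pi)=\eps$.
\end{lemma}

\begin{proof}
A point $x$ lies in $A(\pi,\Des_\prec(\pi))$ if and only if $\pi$ lists the vertices by increasing value of $x$, with ties broken by $\prec$. So each $x$ lies in exactly one of these $n!$ sets. The corresponding permutation satisfies $\eps(\pi)=s(x)\circ\eta$. Hence $x\in K(\eps,\eta)$ if and only if $\eps(\pi)=\eps$.
\end{proof}

\subsection{The descent statistic of a hypertree}

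Now let $H$ be a hyperforest. By Lemma~\ref{lem:switch}, $G_H$ is a forest. For each orientation $\eps$ there is thus a unique function $h_\eps:[n]\to\ZZ$ that vanishes at the smallest vertex of each component and satisfies
\[
h_\eps(v)-h_\eps(u)=\eps^*_\alpha\quad\text{for every arc }\alpha\text{ from }u\text{ to }v.
\]

\begin{definition}
Let $H=([n],E)$ be a hyperforest, let $\pi\in\Sn$ and put $h=h_{\eps(\pi)}$. An index $i\in[n-1]$ is an \emph{$H$-descent} of $\pi$ if $h(\pi_i)>h(\pi_{i+1})$, or if $h(\pi_i)=h(\pi_{i+1})$ and $\pi_i>\pi_{i+1}$. The set of $H$-descents of $\pi$ is denoted by $\Des_H(\pi)$.
\end{definition}

The name is borrowed from \cite{Taylor}, but the statistic is a different one. We can now prove the conjecture.

\begin{theorem}\label{thm:tree}
Let $H=([n],E)$ be a hyperforest. Then $\Gamma_H$ is the disjoint union of the intervals $[\pi_{\Des_H(\pi)},\pi]$ for $\pi\in\Sn$, and
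\[
X_H=\sum_{\pi\in\Sn}F_{\Des_H(\pi)}.
\]
In particular, every hypertree is $F$-positive.
\end{theorem}

\begin{proof}
Fix an orientation $\eps$. Let $\prec$ order the vertices by increasing value of $h_\eps$, with ties broken by the usual order on $[n]$. This order induces $\eps^*$, and $\Des_\prec(\pi)=\Des_H(\pi)$ whenever $\eps(\pi)=\eps$. By Lemma~\ref{lem:sorting}, the cone $K(\eps,\eps^*)$ is the disjoint union of the sets $A(\pi,\Des_H(\pi))$ with $\eps(\pi)=\eps$. By Proposition~\ref{prop:cones}, $M_H$ is then the disjoint union of the sets $A(\pi,\Des_H(\pi))$ over all $\pi\in\Sn$. Proposition~\ref{prop:dictionary} completes the proof.
\end{proof}

If $[n]$ is the only edge of $H$, then $\Delta_H$ consists of the empty face. We thus obtain the partition asked for in \cite[Section 5]{Taylor}.

\begin{corollary}\label{cor:coxeter}
For every $n\geq 2$, the Coxeter complex $\Sigma_n$ with its empty face removed is partitionable.
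\end{corollary}

\begin{example}
Let $H$ have the single edge $[4]$, listed in increasing order. The cones belonging to the four orientations with $\eps_1=1$, and their generating functions, are as follows.
\[
\begin{array}{c|c|c|l}
\eps&\eps^*&K(\eps,\eps^*)&\text{generating function}\\ \hline
{+}{+}{+}&{-}{-}{-}&x_1<x_2<x_3<x_4&F_{123}\\
{+}{+}{-}&{-}{+}{-}&x_1<x_2\leq x_3\geq x_4&F_1+F_2+F_{12}\\
{+}{-}{+}&{+}{-}{-}&x_1\leq x_2\geq x_3<x_4&F_1+F_2+F_3+F_{12}+F_{13}\\
{+}{-}{-}&{+}{+}{-}&x_1\leq x_2>x_3\geq x_4&F_2+F_3+F_{13}
\end{array}
\]
The other four cones arise by reversing all inequalities, which replaces each index $i$ of an $F_S$ by $4-i$. Adding up, we get
\[
X_H=p_1^4-p_4=4F_1+6F_2+4F_3+2F_{12}+4F_{13}+2F_{23}+2F_{123}.
\]
\end{example}

\subsection{An arrangement version}

Let $\A$ be a \emph{simplicial arrangement}, i.e., a finite set of linear hyperplanes in $\RR^N$ all of whose chambers are simplicial cones. Its cones form a simplicial complex $\Sigma_\A$, with the origin as the empty face. Examples are the Coxeter complexes of all finite reflection groups. Hultman \cite{Hultman} studied the subcomplexes of $\Sigma_\A$ that are cut out by subspaces, and proved that they are shellable when all the subspaces are hyperplanes. The next result concerns the complements of such subcomplexes and allows arbitrary codimensions.

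\begin{theorem}\label{thm:arrangement}
Let $U_1,\ldots,U_m$ be proper subspaces of $\RR^N$, each an intersection of hyperplanes of the simplicial arrangement $\A$. Assume that
\[
\codim(U_1\cap\cdots\cap U_m)=\codim U_1+\cdots+\codim U_m.
\]
Let $\Delta$ be the subcomplex of those cones that lie in some $U_j$. Then $\Sigma_\A\setminus\Delta$ is partitionable.
\end{theorem}

\begin{proof}
For each $j$ choose a list of $\codim U_j$ linear forms that define hyperplanes of $\A$ and cut out $U_j$. By assumption, all these forms together are linearly independent. Let $s(x)$ be the vector of their signs at $x$. Define $\eps^*$ list by list, and define $K(\eps,\eps^*)$ as before. By Lemma~\ref{lem:signs}, these cones partition $\RR^N\setminus\bigcup_jU_j$.

Fix $\eps$. By linear independence, there is a point $y$ on no hyperplane of $\A$ with $s(y)=\eps^*$. For $x\in\RR^N$ let $C(x)$ be the chamber containing $x+\delta y$ for all small $\delta>0$. On this chamber $s$ takes the value $s(x)\circ\eps^*$. Hence $K(\eps,\eps^*)$ is a disjoint union of fibers of the map $x\mapsto C(x)$.

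Let $C$ be a chamber, given by inequalities $\beta_1>0,\ldots,\beta_N>0$. Its fiber is given by $\beta_i(x)\geq 0$ for all $i$, with strict inequality whenever $\beta_i(y)<0$. This set is the union of the relatively open cones in an interval of $\Sigma_\A$ with top element $C$.
\end{proof}

\section{Hypergraphs with cycles}\label{sec:cycles}

Proposition~\ref{prop:cones} holds for all hypergraphs, but Lemma~\ref{lem:sorting} applies only if $\eta$ is acyclic. Systems of weak and strict inequalities that violate this condition were studied by McNamara \cite{McNamara}, and their generating functions need not be $F$-positive. In this section we show that the parities of the edges decide whether a cycle is harmful.

\subsection{Thin hypergraphs}

\begin{definition}
A hypergraph is \emph{thin} if each of its edges has at most one linked pair.
\end{definition}

Graphs and hyperforests are thin, and so are all subhypergraphs of a thin hypergraph. Further examples arise from an arbitrary graph by enlarging each edge by any number of new vertices that lie in no other edge.

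Let $H$ be thin. In the construction of $G_H$ we now list the vertices of each edge $e$ so that its linked pair, if there is one, consists of the two ends of $L_e$.

\begin{lemma}\label{lem:thin}
Let $H$ be a thin hypergraph.
\begin{itemize}
\item[(i)] Every cycle of $H$ is loose.
\item[(ii)] Every cycle of $G_H$ is a union of entire paths $L_{e_1},\ldots,L_{e_m}$, where $e_1,\ldots,e_m$ are the edges of a cycle of $H$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The edges $e_j$ with $j\neq i$ form a connected subhypergraph that contains $v_i$ and $v_{i+1}$. If it contained a third vertex of $e_i$, then $e_i$ would have more than one linked pair.

(ii) By Lemma~\ref{lem:switch}, a cycle of $G_H$ can enter or leave $L_e$ only at the two ends of $L_e$. So it contains all of $L_e$ as soon as it contains one of its arcs. It is therefore a concatenation of at least two distinct paths $L_e$. The corresponding edges, together with the vertices at which consecutive paths meet, form a cycle of $H$.
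\end{proof}

The following result contains both the $F$-positivity of graphs and that of hypertrees.

\begin{theorem}\label{thm:thin}
Let $H$ be a thin hypergraph in which no cycle contains two odd edges. Then $\Gamma_H$ is partitionable, and $H$ is $F$-positive.
\end{theorem}

\begin{proof}
Fix an orientation $\eps$ for which $K=K(\eps,\eps^*)$ is non-empty. By Propositions~\ref{prop:dictionary} and~\ref{prop:cones} and Lemma~\ref{lem:sorting}, it suffices to find an acyclic orientation $\eta$ with $K=K(\eps,\eta)$.

We first determine the weak arcs of a path $L_e$ on which $\eps^*$ has a constant value $\gamma$. Let $d=\#e-1$. From \eqref{eq:twist} we read off the following.
\begin{itemize}
\item If $e$ is even, then $\eps=(-\gamma,\ldots,-\gamma)$ on $L_e$. All arcs of $L_e$ are strict.
\item If $e$ is odd, then $d\geq 2$ and $\eps=(\gamma,-\gamma,\ldots,-\gamma)$ on $L_e$. The first arc is weak, and all other arcs are strict.
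\end{itemize}

Let $Z$ be a directed cycle of $\eps^*$. By Lemma~\ref{lem:thin}, $Z$ is a union of entire paths $L_e$, and $\eps^*$ is constant on each of them. By assumption, at most one of the edges involved is odd. So $Z$ has at most one weak arc. On a strict arc $\eps$ is opposite to $\eps^*$, which means that every $x\in K$ decreases strictly when we traverse this arc in the direction of $Z$. Since $K\neq\emptyset$, it follows that $Z$ has exactly one weak arc, and that every $x\in K$ increases strictly along it.

Call an arc \emph{critical} if it is the weak arc of some directed cycle of $\eps^*$. Let $\eta$ be obtained from $\eps^*$ by reversing all critical arcs. This changes the defining inequalities of $K$ only by making those of the critical arcs strict. We have just seen that they hold strictly on $K$ anyway. Hence $K=K(\eps,\eta)$.

Suppose that $\eta$ has a directed cycle $Z'$. If $Z'$ has no critical arc, then it is a directed cycle of $\eps^*$ without a critical arc, which is impossible. So $Z'$ contains a critical arc. This is the first arc of a path $L_e$ that has at least two arcs and on which $\eps^*$ is constant. The other arcs of $L_e$ are strict and were not reversed. Thus $\eta$ is not constant on $L_e$. But $Z'$ contains all of $L_e$ by Lemma~\ref{lem:thin}, so $Z'$ is not directed. This contradiction shows that $\eta$ is acyclic.
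\end{proof}

The theorem fails without the assumption of thinness, even if there are no odd edges at all.

\begin{example}
Let $H$ be the $4$-uniform hypergraph with edges $1235$, $1236$, $1247$ and $1248$. If $T$ contains one of the first two edges and one of the last two, then $n-c(T)=\#T+3$, so that $\varphi(T)=-1$. There are nine such sets. The other seven sets have $\varphi(T)=1$. By Lemma~\ref{lem:coefficients}, $a(H)=-2$.
\end{example}

\subsection{Cycles with two odd edges}

We now show that the parity condition in Theorem~\ref{thm:thin} is sharp. Put $\sigma_e=(-1)^{\#e}$.

\begin{lemma}\label{lem:phi}
Let $Z\subseteq E$ be the edge set of a loose cycle. Then $\varphi(T)=\prod_{e\in T}\sigma_e$ for all $T\subsetneq Z$, whereas $\varphi(Z)=-\prod_{e\in Z}\sigma_e$.
\end{lemma}

\begin{proof}
For $T\subsetneq Z$, insert the edges of $T$ in cyclic order, starting after an edge that is not in $T$. Each new edge $e$ meets the earlier ones in at most one vertex. It therefore lowers the number of components by $\#e-1$ and multiplies $\varphi$ by $\sigma_e$. The same holds for $T=Z$, except for the last edge $e$. This edge meets the connected union of the others in exactly two vertices, and so it lowers the number of components by $\#e-2$.
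\end{proof}

\begin{proposition}\label{prop:cycle}
Let $H$ consist of the edges of a loose cycle and the vertices covered by them, and let $q$ be the number of odd edges. Then $H$ is $F$-positive if and only if $q\leq 1$. More precisely, $a(H)=-2$ if $q\geq 2$ is even, and $b(H)=-2$ if $q\geq 3$ is odd.
\end{proposition}

\begin{proof}
Since $H$ is thin, the case $q\leq 1$ is covered by Theorem~\ref{thm:thin}. Let $q\geq 2$. By Lemmas~\ref{lem:coefficients} and~\ref{lem:phi},
\[
a(H)=\prod_{e\in E}(1+\sigma_e)-2\prod_{e\in E}\sigma_e=-2(-1)^q.
\]
A set $T$ that leaves a vertex $v$ isolated is a proper subset of $E$. Summing first over $v$, we find
\[
a(H)+b(H)=\sum_{T\subseteq E}\varphi(T)\iota(T)=\sum_{v}\prod_{e\not\ni v}(1+\sigma_e).
\]
Every vertex lies in at most two edges. For $q\geq 3$, each product on the right thus has a factor coming from an odd edge, and this factor is zero. Hence $b(H)=-a(H)=2(-1)^q$.
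\end{proof}

Combining the two directions gives a complete answer for thin hypergraphs.

\begin{theorem}\label{thm:classification}
For a thin hypergraph $H$ the following are equivalent.
\begin{itemize}
\item[(i)] No cycle of $H$ contains two odd edges.
\item[(ii)] The relative coloring complex of every subhypergraph of $H$ is partitionable.
\item[(iii)] Every subhypergraph of $H$ is $F$-positive.
\end{itemize}
\end{theorem}

\begin{proof}
Thinness and condition (i) pass to subhypergraphs, so (i) implies (ii) by Theorem~\ref{thm:thin}. Proposition~\ref{prop:dictionary} shows that (ii) implies (iii). Finally, all cycles of $H$ are loose by Lemma~\ref{lem:thin}, so (iii) implies (i) by Proposition~\ref{prop:cycle}.
\end{proof}

\begin{example}
For a graph $G$ and $r\geq 2$, let $G^{(r)}$ be the $r$-uniform hypergraph obtained by adding $r-2$ new vertices to each edge. If $r$ is even, then $G^{(r)}$ is $F$-positive for every graph $G$. If $r$ is odd, then $G^{(r)}$ is $F$-positive for every forest $G$ and for no cycle $G$.
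\end{example}

\subsection{Two converses}

We do not have a description of all $F$-positive hypergraphs. There are, however, two ways in which $F$-positivity singles out hyperforests, and neither of them requires thinness. Both rest on the following observation.

\begin{lemma}\label{lem:shortest}
A shortest cycle in a linear hypergraph is loose.
\end{lemma}

\begin{proof}
Cycles of a hypergraph correspond to cycles in the bipartite incidence graph of its vertices and edges. Along a shortest cycle of a graph, distances agree with those in the whole graph. If two edges of our cycle intersect, they have distance two in the incidence graph, and so they are consecutive. By linearity, $e_{i-1}\cap e_i=\{v_i\}$ for all $i$.
\end{proof}

\begin{corollary}\label{cor:odd}
Let $H$ be a $3$-uniform hypergraph, or a linear hypergraph all of whose edges are odd. Then every subhypergraph of $H$ is $F$-positive if and only if $H$ is a hyperforest.
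\end{corollary}

\begin{proof}
One direction is Theorem~\ref{thm:tree}. Conversely, suppose that $H$ has a cycle. If $H$ is linear, it has a loose cycle by Lemma~\ref{lem:shortest}. Otherwise $H$ contains two triples with two common vertices, and these form a loose cycle of length two. In both cases all edges of the cycle are odd, and Proposition~\ref{prop:cycle} applies.
\end{proof}

Theorem~\ref{thm:tree} places no condition on the cardinalities of the edges. Our last result shows that, among linear hypergraphs, only hyperforests remain $F$-positive however their edges are enlarged. For $W\subseteq E$, let $H^W$ be obtained from $H$ by adding to each edge in $W$ one new vertex that lies in no other edge.

\begin{proposition}\label{prop:enlarge}
A linear hypergraph $H=([n],E)$ is a hyperforest if and only if $H^W$ is $F$-positive for all $W\subseteq E$.
\end{proposition}

\begin{proof}
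If $H$ is a hyperforest, then so is every $H^W$, and Theorem~\ref{thm:tree} applies. Conversely, assume that every $H^W$ is $F$-positive and that $E\neq\emptyset$. Passing from $H$ to $H^W$ increases the quantity $n-c(T)$ by $\#(T\cap W)$. With $\varphi$ referring to $H$, Lemma~\ref{lem:coefficients} therefore gives
\[
a(H^W)=\sum_{T\subseteq E}\varphi(T)(-1)^{\#(T\cap W)}.
\]
By Fourier inversion,
\[
\varphi(T)=2^{-\#E}\sum_{W\subseteq E}a(H^W)(-1)^{\#(T\cap W)}\quad\text{for all }T\subseteq E.
\]
The weights $2^{-\#E}a(H^W)$ are non-negative, and the case $T=\emptyset$ shows that they add up to $1$. Choose a set $W$ of positive weight. Since $\varphi(T)=\pm1$ is a convex combination of signs, we must have $\varphi(T)=(-1)^{\#(T\cap W)}$ for every $T$. In particular,
\[
\varphi(T)=\prod_{e\in T}\varphi(\{e\})=\prod_{e\in T}\sigma_e\quad\text{for all }T\subseteq E.
\]
By Lemma~\ref{lem:phi}, $H$ has no loose cycle. By Lemma~\ref{lem:shortest}, it has no cycle at all.
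\end{proof}

\bigskip
\noindent\emph{Correction to Example~\ref{ex:triangle}.} The first list of signs there, $1,1,1,-1$, gives the values of $(-1)^{n-c(T)}$. The values of $\varphi(T)$ are the second list, $1,-1,1,1$, and these are the ones used to compute $b(H)=-2$.

\end{document}
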